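\documentclass[12pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\title[Cones, stacks, Dehn functions]{Asymptotic cones and Dehn functions of Houghton groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\Area}{Area}

\begin{document}

\begin{abstract}
We prove that all asymptotic cones of the finitely presented Houghton
groups $H_n$, $n\geq 3$, are simply connected. In particular, these
groups have polynomially bounded Dehn functions, where the earlier bound
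was exponential. We also show that the Dehn function is at least quartic
for $H_3$ and at least cubic for $H_4$, whereas for large $n$ it is
quadratic up to the square of a logarithm.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The \emph{Houghton group} $H_n$ consists of the permutations of
$\{1,\dots,n\}\times\N$ that act as a translation far out along each of
the $n$ rays \cite{Hou}. It is an extension of $\mathbb{Z}^{n-1}$ by the
finitary symmetric group. Brown \cite{Bro} showed that $H_n$ is of type
$F_{n-1}$ and not of type $FP_n$, and these groups have been standard
examples in the study of finiteness properties ever since. In
particular, $H_n$ is finitely presented exactly when $n\geq 3$.

Much less is known about their filling invariants. Lee \cite{Lee} proved
that the Dehn function $\delta_{H_n}$ is at most exponential. To our
knowledge this has remained the best upper bound for every $n\geq 3$,
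and it has been open whether any of these groups satisfies a polynomial
isoperimetric inequality. Among their relatives, Thompson's groups $F$,
$T$ and $V$ have long been known to do so \cite{Gub}, and the bounds for
$T$ and $V$ have recently been improved \cite{Mig,Lor}.

We settle the question by proving something stronger. A group whose
asymptotic cones are all simply connected has a polynomially bounded
Dehn function \cite{Gro}. The converse fails, even for groups with a
linear isodiametric function \cite{OS}. We prove the following.

\begin{theorem*}[Theorem~\ref{main}]
For $n\geq 3$, all asymptotic cones of $H_n$ are simply connected.
Hence $\delta_{H_n}$ is bounded by a polynomial, and $H_n$ has linear
isodiametric and filling length functions.
\end{theorem*}

\begin{theorem*}[Theorem~\ref{lower}]
We have $\delta_{H_3}(\ell)\succeq\ell^4$ and
$\delta_{H_4}(\ell)\succeq\ell^3$.
\end{theorem*}

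\begin{theorem*}[Theorem~\ref{many}]
For all sufficiently large $n$ we have
$\ell^2\preceq\delta_{H_n}(\ell)\preceq\ell^2(\log\ell)^2$.
\end{theorem*}

We do not determine $\delta_{H_n}$ exactly for any $n$. For small $n$
the degree of our polynomial bound is not explicit.

Simple connectivity of cones is usually deduced from polynomial growth
or from a quadratic Dehn function \cite{Pap}. Cashen, Hoda and Woodhouse
\cite{CHW} showed that certain snowflake groups have simply connected
cones although neither condition holds. By the second theorem, the same
is true of $H_3$ and $H_4$.

\subsubsection*{The idea of the proofs}
By a criterion of Gromov, recalled in Theorem~\ref{criterion}, it is
enough to cut every loop into a bounded number of loops that are shorter
by a definite factor. We follow \cite{CHW} in using this criterion, and
our scheme resembles the one in that paper.
There the long sides of a central region are cut into boundedly many
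segments, the region is filled by a coarse grid having these segments as
edges, and the subdivision is carried across the rest of the diagram
until what remains can be capped off. The number of cells is controlled
because the coarse picture is finite. The mesh is controlled because
each cell sees only a few segments.

We view $H_n$ as the group of rearrangements of particles kept in $n$
stacks. Our segments are \emph{blocks} of consecutive particles. A block
can be moved as if it were one particle, so $H_n$ contains a coarse copy
of itself at every scale, and this copy supplies the grids.

The reduction to loops that can be treated in this way is different. In
\cite{CHW} it rests on Hoda's Circle Tightening Lemma \cite{Hod} and on
an action on a tree. We use neither. Instead we colour the particles
with two colours and pull the loop apart into two loops, one for each
colour. The lengths of these two loops add up to the original length,
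and they are the only caps that we need.

\subsubsection*{Where the difficulty lies}
To reach a particle at depth $k$ one must move the $k$ particles above
it to other stacks. The basic relations say that it does not matter
where they are put. The evident proof treats one particle at a time and
uses the inductive hypothesis more than once, so it has exponential
cost.

Nor can one subdivide a loop by comparing it with normal forms. The
available estimates for word length in $H_n$ are sharp only up to a
logarithm \cite{BCMR}, and the criterion tolerates no such loss. So we
never try to shorten a piece of the given loop. We only move it around,
and delete particles from it.

\subsubsection*{Organization}
Section~\ref{sec:prelim} recalls the criterion, and
Section~\ref{sec:houghton} sets up stacks, blocks and colourings. The
lower bounds are proved in Section~\ref{sec:lower}. We separate the two
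colours of a loop in Section~\ref{sec:subdivide}, and we do so again in
Section~\ref{sec:many}, counting areas, when there are stacks to spare.
Section~\ref{sec:closing} finishes the proof of the main theorem and
lists some questions.

\section{Preliminaries}\label{sec:prelim}

\subsection{Basics}
Let $G$ be given by a finite presentation. We identify an edge path in
the Cayley graph with its label. We write $|p|$ for the length of $p$,
$\bar p$ for its reverse, and $pq$ for a concatenation. A \emph{loop} is
a closed path, that is, a word representing $1$. Its \emph{area} is the
least number of conjugates of relators and their inverses whose product
equals it in the free group. The \emph{Dehn function} $\delta_G(\ell)$
is the largest area of a loop of length at most $\ell$. We write
$f\preceq g$ if $f(\ell)\leq Cg(C\ell+C)+C\ell+C$ for some $C$ and all
$\ell$.

If $p$ and $p'$ have the same endpoints, the \emph{cost} of replacing
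$p$ by $p'$ is $\Area(p\bar p')$.

\subsection{Asymptotic cones}
An \emph{asymptotic cone} of $G$ is an ultralimit of copies of its
Cayley graph, with the metrics divided by a sequence of numbers tending
to infinity. We need cones only through the next theorem.

\begin{definition}
A loop is \emph{$(N,r)$--divisible} if, in the free group, it is a
product of at most $N$ conjugates of loops of length at most $r$.
\end{definition}

\begin{thm}[{\cite[5.F]{Gro}, \cite{Pap}, \cite[Theorem~II.4.3.1]{Ril07},
\cite[Theorem~C]{Ril03}}]\label{criterion}
Suppose there are $\lambda<1$, $N$ and $J$ such that every loop $w$ in
$G$ is $(N,\lambda|w|+J)$--divisible. Then all asymptotic cones of $G$
are simply connected, $\delta_G$ is bounded by a polynomial, and the
isodiametric and filling length functions of $G$ are linear.
\end{thm}

The hypothesis is often stated for every $\lambda\in(0,1)$. This follows
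from the case of one $\lambda$ by iteration.

\section{Houghton groups}\label{sec:houghton}

From now on $n\geq3$.

\subsection{Stacks}
Think of the $n$ rays as \emph{stacks}, with the origin of each ray at
the top. An element $x\in H_n$ is an arrangement of \emph{particles} in
the stacks: $x(i,d)$ is the particle at depth $d$ in stack $i$. For
$i\neq j$, the \emph{move} $m_{ij}$ takes the top particle of stack $i$
and puts it on top of stack $j$. This is right multiplication by a fixed
element of $H_n$, and $m_{ji}=m_{ij}^{-1}$. Let $X$ be the graph with
vertex set $H_n$ whose edges are the moves.

For a finite set $Q$, let $\Gamma(Q)$ be the graph whose vertices are
the arrangements of $Q$ in $n$ \emph{piles}, one on each stack and
possibly empty, and whose edges are the moves. A closed path in
$\Gamma(Q)$ gives a loop in $X$. Conversely, the particles moved by a
path $p$ in $X$ always lie above those that $p$ does not move. So $p$ is
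a path in $\Gamma(Q)$, where $Q$ is the set of particles that it moves,
and $|Q|\leq|p|$.

We use two operations. If $Q$ and $Q'$ are disjoint and
$y\in\Gamma(Q')$, then a path in $\Gamma(Q)$ can be \emph{run on top of
$y$}. This gives a path in $\Gamma(Q\cup Q')$ with the same label. In
the other direction, \emph{forgetting} all particles outside $Q$ maps
$\Gamma(Q\cup Q')$, or $X$, to $\Gamma(Q)$. It collapses the moves of
the forgotten particles and keeps the other moves.

Call a path \emph{narrow} if it uses at most three stacks, and put
\[L(q):=2q(\lceil\log_2q\rceil+1).\]
The next lemma is the classical radix sort; compare \cite{BCMR}.

\begin{lemma}[Sorting]\label{sort}
Let $S$ be a set of at least three stacks and let $|Q|\leq q$. Two
vertices of $\Gamma(Q)$ that agree outside $S$ are joined by a path of
length at most $L(q)$ that uses only stacks in $S$ and is a
concatenation of at most $2|S|$ narrow paths.
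\end{lemma}

\begin{proof}
Choose distinct $a,b,c\in S$. For each of the two vertices, gather the
piles on $S$ onto $a$, using at most $q$ moves. It remains to reorder
one pile.

Given a colouring of this pile with two colours, move its particles one
at a time to $b$ or $c$ according to colour. Then move back those on
$b$, and then those on $c$. This \emph{split} uses two moves per
particle. It puts the first colour below the second and keeps the order
within each colour. Now number the particles from $0$ by their desired
heights, and split by each binary digit in turn, starting with the least
significant.
\end{proof}

Any two vertices of $X$ are arrangements of a finite set on top of the
same infinite remainder. So $X$ is connected, and it is a Cayley graph
of $H_n$. By \cite{Bro} we may fix a finite presentation of $H_n$ whose
generators are the moves. We include among the relators the triangles
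$m_{ij}m_{jk}m_{ki}$ and the commutators of moves on disjoint pairs of
stacks. Let $\rho$ be the largest length of a relator. Then:
\begin{equation}\label{commute}
\parbox{.8\textwidth}{If $p$ and $p'$ use disjoint sets of stacks, then
$pp'$ can be replaced by $p'p$ at cost at most $|p|\,|p'|$.}
\end{equation}

\subsection{Blocks}
Let $s\geq 1$. An \emph{$s$--blocking} of $Q$ is a partition $\cB$ of
$Q$ into nonempty ordered lists, called \emph{blocks}, each with at most
$s$ particles. A \emph{placement} of $\cB$ is a vertex of $\Gamma(Q)$ in
which every block is an interval of a pile, read from bottom to top.
Placements correspond to the vertices of $\Gamma(\cB)$, where the blocks
are regarded as particles.

For each unordered pair of stacks $\{i,j\}$ fix a third stack $k$. The
\emph{block move} from $i$ to $j$ takes the particles of the top block
of stack $i$ one at a time to $k$, and then one at a time to $j$. It
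preserves their order, it has length at most $2s$, and its reverse is
the block move from $j$ to $i$. Thus every path in $\Gamma(\cB)$
determines a path in $\Gamma(Q)$. We call it a \emph{block path}.

\begin{lemma}[Coarse diagrams]\label{blocks}
A closed block path with $m$ block moves is
$(\delta_{H_n}(m),2\rho s)$--divisible.
\end{lemma}

\begin{proof}
Regard the underlying loop in $\Gamma(\cB)$ as a loop in $X$, with the
blocks as particles on top of infinite stacks. Declare every other
particle to be a block of size one. Now replace blocks by their
contents, and moves by block moves. This maps $X$ to a copy of $X$, and
it sends edges to paths of length at most $2s$, compatibly with
reversal. Apply this map to an expression of the loop as a product of at
most $\delta_{H_n}(m)$ conjugates of relators.
\end{proof}

\subsection{Colourings}
A \emph{colouring} of $Q$ is a partition $Q=Q^1\sqcup Q^2$. If $p$ is a
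path in $\Gamma(Q)$ and $c\in\{1,2\}$, let $p^c$ be the path in
$\Gamma(Q^c)$ obtained by forgetting the other colour. We use the same
notation for lists and blockings, discarding empty blocks. Each move
belongs to one particle, so $|p^1|+|p^2|=|p|$.

\begin{lemma}\label{balance}
Let $w$ be a loop of length $\ell$ in $\Gamma(Q)$. There is a colouring
such that $|w^2|\leq2\ell/3$, and either $|w^1|\leq2\ell/3$ or $Q^1$ is
a single particle.
\end{lemma}

\begin{proof}
If some particle makes more than $\ell/3$ moves, let $Q^1$ consist of
that particle. Otherwise add particles to $Q^1$ one at a time until they
make at least $\ell/3$ moves in total.
\end{proof}

\section{The Dehn functions of $H_3$ and $H_4$ are not quadratic}\label{sec:lower}

This section is devoted to the lower bounds.

\begin{thm}\label{lower}
We have $\delta_{H_3}(\ell)\succeq\ell^4$,
$\delta_{H_4}(\ell)\succeq\ell^3$, and $\delta_{H_n}(\ell)\succeq\ell^2$
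for all $n\geq 3$.
\end{thm}

The point is to find a relation among $k$ particles that does not follow
from relations among fewer. Let $K$ be a set of $k\geq2$ particles. Call
a loop in $\Gamma(K)$ \emph{partial} if it leaves some particle unmoved.
Call it \emph{essential} if it is not homotopic in $\Gamma(K)$ to a
product of conjugates of partial loops.

The \emph{chessboard complex} $\Delta(k,n)$ has vertex set
$K\times\{1,\dots,n\}$. A set of vertices spans a simplex if no two of
them share a coordinate. These complexes also underlie Brown's proof of
the finiteness properties of $H_n$; see \cite{BLVZ} for their topology.

\begin{lemma}\label{essential}
If $\Delta(k,n)$ has an edge loop that is not null-homotopic, then
$\Gamma(K)$ has an essential loop.
\end{lemma}

\begin{proof}
For $x\in\Gamma(K)$ let $\sigma(x)$ be the simplex formed by the pairs
$(a,i)$ such that $a$ is the bottom particle of the pile on stack $i$.
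If a path leaves some particle unmoved, then it leaves unmoved the
bottom particle of the same pile. So the simplices $\sigma(x)$ along
such a path have a common vertex. Since $k\geq2$, this applies to every
edge $xx'$.

Define $f\colon\Gamma(K)\to\Delta(k,n)$ by sending $x$ to the barycentre
of $\sigma(x)$, and the edge $xx'$ to the two straight segments through
the barycentre of $\sigma(x)\cap\sigma(x')$. A partial loop maps into
the star of a vertex, so its image is null-homotopic.

Let $v_0,\dots,v_m=v_0$ be an edge loop that is not null-homotopic.
Choose $x_j$ with $\{v_j,v_{j+1}\}\subseteq\sigma(x_j)$, with indices
modulo $m$. In both $x_{j-1}$ and $x_j$ the particle of $v_j$ is at the
bottom of the same pile. By Lemma~\ref{sort} we can join $x_{j-1}$ to
$x_j$ without moving it, and $f$ sends this path into the star of $v_j$.
Join $f(x_j)$ to the midpoint of the edge $v_jv_{j+1}$ inside
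$\sigma(x_j)$. Since stars are contractible, the loop through
$x_0,\dots,x_m$ maps to a loop freely homotopic to the given one. Hence
it is essential.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lower}]
Let $(k,n)$ be $(4,3)$, $(3,4)$ or $(2,n)$. The complexes $\Delta(4,3)$
and $\Delta(3,4)$ are isomorphic, and all their vertex links are
hexagons. So each component is a closed surface of Euler characteristic
zero. (In fact the complex is a torus \cite{BLVZ}.) The complex
$\Delta(2,n)$ is a graph containing a hexagon. In every case
Lemma~\ref{essential} gives an essential loop $u$ in $\Gamma(K)$.

Replace each particle of $K$ by a block of $b$ particles, and let $u_b$
be the block path determined by $u$. This is a loop of length $2b|u|$,
which we regard as a loop in $X$. A \emph{transversal} is a set $T$
consisting of one particle from each block. There are $b^k$
transversals, and each is identified with $K$. Forgetting the particles
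outside $T$ turns $u_b$ into $u$, except that each move makes a detour
through a third stack. Such a detour changes $u$ by a conjugate of a
loop that moves only one particle. So the image of $u_b$ in $\Gamma(T)$
is essential.

Write $u_b$ as a product of $\Area(u_b)$ conjugates of relator loops in
$X$, and map this expression to $\Gamma(T)$. At least one relator loop
has an image that is not partial, so it moves every particle of $T$. A
relator loop moves at most $\rho$ particles, so it does this for at most
$\rho^k$ transversals. Therefore $\Area(u_b)\geq b^k/\rho^k$.
\end{proof}

\section{Constructing subdivisions}\label{sec:subdivide}

\subsection{Overview}
We will prove the following.

\begin{prop}[Separating colours]\label{separate}
There is a constant $C$, depending only on $n$, with the following
property. For every $\varepsilon>0$ there is an $N$ such that, if $w$ is
a loop of length $\ell$ and the particles that it moves are coloured,
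then $w$ is a product of a conjugate of $w^1$, a conjugate of $w^2$, and
at most $N$ conjugates of loops of length at most
$C\lceil\varepsilon\ell\rceil$.
\end{prop}

We cut $w$ into boundedly many segments, and the piles into boundedly
many blocks. Each segment changes only a few blocks. We show that it
does not matter where the other blocks are kept while this happens. We
can then ignore the positions of the blocks altogether, split every
block by colour, and let the two colours move independently.

In this section all blockings are $s$--blockings of a fixed set $Q$,
with at most $r$ blocks. Two kinds of constants must be kept apart:
\begin{equation}\label{constants}
\fbox{\parbox{.78\textwidth}{\emph{Bounded} means bounded in terms of
$n$ and $r$.\\ \emph{Short} means of length at most $Cs$, where $C$
depends only on $n$.}}
\end{equation}
For paths with the same endpoints, write $p\approx p'$ if $p\bar p'$ is
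a product of a bounded number of conjugates of short loops. We will only
ever chain together a bounded number of such equivalences.

By Lemma~\ref{sort}, any two placements of a blocking are joined by a
block path with at most $L(r)$ block moves. By Lemma~\ref{blocks}:
\begin{equation}\label{unique}
\parbox{.8\textwidth}{Two block paths for the same blocking are
equivalent if they have the same endpoints and boundedly many block
moves.}
\end{equation}

\subsection{Steps and their realizations}

\begin{definition}
A \emph{step} from a blocking $\cB$ to a blocking $\cB'$ consists of:
\begin{itemize}
\item subsets $\cA\subseteq\cB$ and $\cA'\subseteq\cB'$, each with at
most $2n$ blocks, such that $\cB\setminus\cA=\cB'\setminus\cA'$;
\item a path $p$ in $\Gamma(\bigcup\cA)$, of length at most $2s$, from a
placement of $\cA$ to a placement of $\cA'$.
\end{itemize}
The blocks in $\cA$ and $\cA'$ are \emph{active}, and the others are
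\emph{idle}.
\end{definition}

The reverse of a step is a step. The data $(\cA,\cA',p)$ define a step
from any blocking that contains $\cA$, and we give all these steps the
same name.

Fix a base placement $x_\cB$ for every blocking $\cB$. To \emph{realize}
a step, choose a placement $y$ of the idle blocks and run $p$ on top of
$y$. Join $x_\cB$ to the start of this path, and its end to $x_{\cB'}$,
by block paths with at most $L(r)$ block moves each.

\begin{lemma}\label{realize}
Any two realizations of a step are equivalent.
\end{lemma}

\begin{proof}
If both use the same $y$, apply \eqref{unique}. Any two placements of
the idle blocks are joined by boundedly many block moves. So it suffices
to treat two placements that differ by moving one idle block $B$ from
stack $i$ to stack $j$. Let $y_0$ be their common placement of the
remaining idle blocks.

Consider only $B$ and the active particles. Let $p_i$ and $p_j$ be
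obtained by running $p$ on top of $B$, with $B$ on stack $i$ and on
stack $j$ respectively. Their initial vertices are placements of
$\cA\cup\{B\}$, and their terminal vertices are placements of
$\cA'\cup\{B\}$. Join the initial vertices, and join the terminal
vertices, by block paths with at most $L(2n+1)$ block moves each. With
$p_i$ and $p_j$ these form a loop of length at most $4s+4sL(2n+1)$,
which is short.

Run this loop on top of $y_0$. The two realizations differ by this loop
and by two closed block paths, one for $\cB$ and one for $\cB'$. To
these we apply \eqref{unique}.
\end{proof}

We realize a sequence of steps by concatenating realizations. Two
sequences are \emph{equivalent} if their realizations are.

\begin{lemma}\label{local}
A closed sequence of at most $5n$ steps is equivalent to the empty
sequence.
\end{lemma}

\begin{proof}
Call a block \emph{involved} if it is active in some step of the
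sequence. There are at most $20n^2$ involved blocks. A block that occurs
in one of the blockings and is not involved is idle throughout, so it
occurs in all of them. Let $\cE$ be the set of these blocks, and leave
them out for the moment.

For each step, run its path $p$ on top of some placement of those of its
idle blocks that are involved. Join the end of each such path to the
start of the next, cyclically, by a block path with at most $L(20n^2)$
block moves. The result is a loop of length at most
$5n\bigl(2s+2sL(20n^2)\bigr)$, which is short.

Now run this loop on top of a placement of $\cE$. By \eqref{unique} we
may reroute each connecting block path through the base placement. This
gives a conjugate of a realization of the sequence, and
Lemma~\ref{realize} takes care of all other realizations.
\end{proof}

In particular, two consecutive steps with disjoint sets of active
particles may be interchanged.

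\subsection{Separating the colours}

\begin{proof}[Proof of Proposition~\ref{separate}]
Let $Q$ be the set of particles moved by $w$, so $|Q|\leq\ell$. Put
\[s:=\lceil\varepsilon\ell\rceil,\qquad
  M:=\lceil1/\varepsilon\rceil,\qquad r:=2(M+n).\]
Write $w=w_1\cdots w_M$ with $|w_a|\leq s$. At the end of $w_a$, cut
each pile at the heights $s,2s,\dots$, measured from its bottom. This
gives a blocking $\cB_a$ with at most $M+n$ blocks. Put $\cB_0:=\cB_M$.

\smallskip
\noindent\emph{The segments are steps.}
Consider one stack, and let $h$ be the least height of its pile during
$w_a$. The lowest $\lfloor h/s\rfloor$ blocks of this pile are not
touched by $w_a$, and we declare them idle. At either end of $w_a$ the
pile has height at most $h+s$, so it has at most two further blocks.
Thus $w_a$ defines a step $e_a$ from $\cB_{a-1}$ to $\cB_a$.

Forgetting one colour turns $e_a$ into a step $e_a^c$ from $\cB_{a-1}^c$
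to $\cB_a^c$. We may perform it with the blocks of any $\cB_b^{3-c}$ as
further idle blocks. The split in the proof of Lemma~\ref{sort} is also
a step: it replaces one block $B$ by $B^1$ and $B^2$. All blockings that
occur below have at most $r$ blocks.

\smallskip
\noindent\emph{Carrying the splitting around the loop.}
Let $u_a$ be a sequence of steps that splits the blocks of $\cB_a$ one
at a time, with $u_0=u_M$. It leads from $\cB_a$ to
$\cB_a^1\cup\cB_a^2$. We claim that
\begin{equation}\label{ladder}
e_a\,u_a\quad\text{is equivalent to}\quad u_{a-1}\,e_a^1\,e_a^2.
\end{equation}
After boundedly many interchanges, both sides begin by splitting the
idle blocks of $e_a$, in the same order. What remains on the left is
$e_a$ followed by at most $2n$ splits. What remains on the right is at
most $2n$ splits followed by $e_a^1e_a^2$. Together these form a closed
sequence of at most $4n+3\leq5n$ steps, so Lemma~\ref{local} proves the
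claim.

Apply \eqref{ladder} for each $a$, and then make at most $M^2$
interchanges of steps of different colours. This shows that
\[e_1\cdots e_M\quad\text{is equivalent to}\quad
  u_0\,(e_1^1\cdots e_M^1)\,(e_1^2\cdots e_M^2)\,\bar u_0.\]

\smallskip
\noindent\emph{Capping off.}
To realize $e_1\cdots e_M$ we may keep the idle blocks where they are in
$w$. We may also choose the two block paths between consecutive steps to
be reverses of each other. This realization is freely equal to a
conjugate of $w$. In the same way, $e_1^c\cdots e_M^c$ is realized by a
conjugate of $w^c$, run on top of a placement of $\cB_0^{3-c}$. Since
$r$ depends only on $n$ and $\varepsilon$, the proposition follows from
\eqref{constants}.
\end{proof}

\section{Fillings when there are many stacks}\label{sec:many}

The aim of this section is the following bound.

\begin{thm}\label{many}
There is an $n_0$ such that
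$\ell^2\preceq\delta_{H_n}(\ell)\preceq\ell^2(\log\ell)^2$ for all
$n\geq n_0$.
\end{thm}

The proof gives $n_0=10^6$, which we have not tried to improve. We first
treat loops that use few stacks. For these, each block can be parked on
a stack of its own, where \eqref{commute} moves it past everything else.
Spare coordinates play a similar part in Young's work on
$\mathrm{SL}_n(\mathbb{Z})$ \cite{You}.

Let $F(\ell)$ be the largest area of a loop of length at most $\ell$
that uses at most $8$ stacks.

\subsection{Relocating a stack}
Let $\pi$ be a list of coloured particles at the top of stack $i$, and
let $y_1,y_2,z_1,z_2$ be four other stacks. Define the path
\[D(\pi;\,i\to y_1,y_2;\,z_1,z_2)\]
as follows. Move the particles of $\pi$ one at a time, those of colour
$c$ going to $z_c$. Then move the ones of the first colour to $y_1$, and
then the others to $y_2$. This path has length $2|\pi|$, and it leaves
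$\pi^c$ on $y_c$ in its original order. If all particles are given the
first colour, we call it the \emph{transfer} of $\pi$ from $i$ to $y_1$
via $z_1$.

Now let $p$ be a path in $\Gamma(Q)$, where $Q$ is coloured. Suppose
that $p$ uses only stacks in a set $S$ that contains $i$ and none of
$y_1,y_2,z_1,z_2$. Let $\pi$ and $\pi'$ be the piles on stack $i$ at the
start and at the end of $p$. Let $p^*$ be obtained from $p$ by making
the particles of colour $c$ use $y_c$ in place of $i$. Suppressing the
stacks from the notation, the paths
\[p\,D(\pi')\qquad\text{and}\qquad D(\pi)\,p^*\]
have the same endpoints. Replacing one by the other is a
\emph{relocation}. Let $R(q)$ be the largest cost of a relocation with
$|S|\leq16$ and $|p|,|\pi|,|\pi'|\leq q$.

\begin{lemma}\label{relocate}
Let $M\geq24$ and $n\geq2M+25$. There is a constant $C$ such that, for
$q\geq M$ and $s:=\lceil q/M\rceil$,
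\[R(q)\leq12M\,F(12s)+2M\,R(2s)+Cq^2.\]
\end{lemma}

\begin{proof}
Take a relocation as above. Choose further stacks
$z_3,z_4,k_0,\dots,k_{2M+2}$, all distinct and not in
$S\cup\{y_1,y_2,z_1,z_2\}$. Call a replacement \emph{small} if its loop
has length at most $12s$ and uses at most $8$ stacks. We will count
small replacements and relocations. We also apply \eqref{commute} a
number of times that depends only on $M$, to paths of length $O(q)$.
This accounts for the term $Cq^2$.

During $p$ the pile on stack $i$ has height at most $2q$. Cut any such
pile $\theta$ at the heights $s,2s,\dots$ into blocks $B_1,\dots,B_r$,
numbered from the bottom, so that $r\leq2M$. Let $\alpha_t$ be the
transfer of $B_t$ from $i$ to $k_t$ via $z_3$, and put
\[\beta_t:=D(B_t;\,k_t\to y_1,y_2;\,z_3,z_4),\qquad
  E(\theta):=\alpha_r\cdots\alpha_1\,\beta_1\cdots\beta_r.\]

\smallskip
\noindent\emph{Replacing $D(\theta)$ by $E(\theta)$.}
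Let $d_t$ move the particles of $B_t$ from $i$ to $z_1$ and $z_2$
according to colour. Let $d_t'$ do the same starting from $k_t$. Let
$g_t$ move them on from $z_1$ to $y_1$ and from $z_2$ to $y_2$. By
\eqref{commute} we may replace $D(\theta)$ by
$d_r\cdots d_1\,g_1\cdots g_r$.

Replace each $d_t$ by $\alpha_td_t'$, and each $g_t$ by
$\bar d_t'\beta_t$. These are at most $4M$ small replacements. The path
$d_t'$ uses only $k_t,z_1,z_2$, so it commutes with $\alpha_u$ and
$\beta_u$ for $u<t$. We can therefore cancel $d_t'$ against $\bar d_t'$
for $t=1,\dots,r$ in turn. This leaves $E(\theta)$.

\smallskip
\noindent\emph{Passing one segment.}
Cut $p$ into $M$ segments of length at most $s$. Let $v$ be one of them,
and let $\theta$ and $\theta'$ be the piles on stack $i$ at its ends. We
replace $vE(\theta')$ by $E(\theta)v^*$.

As in the proof of Proposition~\ref{separate}, the two piles have common
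lowest blocks $B_1,\dots,B_m$ that $v$ does not touch, such that the
remaining parts $\tau$ of $\theta$ and $\tau'$ of $\theta'$ have at most
two blocks each. Put $\kappa:=\alpha_m\cdots\alpha_1\beta_1\cdots\beta_m$.
Allowing empty blocks, we have
\[E(\theta)=\alpha_{m+2}\alpha_{m+1}\,\kappa\,\beta_{m+1}\beta_{m+2}.\]
Let $\alpha(\tau)$ be the transfer of $\tau$ from $i$ to $k_0$ via
$z_3$, and let $\beta(\tau):=D(\tau;\,k_0\to y_1,y_2;\,z_3,z_4)$. Let
$\mu$ transfer $B_{m+2}$ from $k_0$ to $k_{m+2}$ and then $B_{m+1}$ from
$k_0$ to $k_{m+1}$, both via $z_1$. Replace
$\alpha_{m+2}\alpha_{m+1}$ by $\alpha(\tau)\mu$, commute $\mu$ past
$\kappa$, and replace $\mu\beta_{m+1}\beta_{m+2}$ by $\beta(\tau)$. So
two small replacements turn $E(\theta)$ into
$\alpha(\tau)\kappa\beta(\tau)$. Two more turn $E(\theta')$ into
$\alpha(\tau')\kappa\beta(\tau')$.

Let $v^\circ$ be $v$ with stack $i$ changed to $k_0$. It uses none of
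the stacks used by $\kappa$. We make the replacements
\begin{align*}
v\,\alpha(\tau')\,\kappa\,\beta(\tau')
&\;\rightsquigarrow\;\alpha(\tau)\,v^\circ\,\kappa\,\beta(\tau')\\
&\;\rightsquigarrow\;\alpha(\tau)\,\kappa\,v^\circ\,\beta(\tau')
 \;\rightsquigarrow\;\alpha(\tau)\,\kappa\,\beta(\tau)\,v^*.
\end{align*}
The second is \eqref{commute}. The first and third are relocations in
which $B_1,\dots,B_m$ take no part, the first with all particles given
the same colour. Each of these two costs at most $R(2s)$.

\smallskip
Altogether we replace $D$ by $E$ for the two piles $\pi$ and $\pi'$, and
we pass $M$ segments. This takes at most $8M+4M$ small replacements and
$2M$ relocations.
\end{proof}

\subsection{Loops that use few stacks}

\begin{prop}\label{few}
If $n\geq10^6$, then $F(\ell)\leq C\ell^2$ for some $C$.
\end{prop}

\begin{proof}
For $T\geq1$, let $f_T$ and $r_T$ be the maxima of $F(q)/q^2$ and
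$R(q)/q^2$ over $1\leq q\leq T$. We bound them independently of $T$.

Let $w$ be a loop of length $\ell\leq T$ that uses at most $8$ stacks.
Colour the particles that it moves as in Lemma~\ref{balance}. Relocate
its stacks one after another, each to two new stacks. Up to conjugation,
each relocation replaces the current loop by another loop of length
$\ell$, at cost at most $R(\ell)$, and none of these loops uses more
than $16$ stacks. At the end the two colours use disjoint sets of
stacks. By \eqref{commute}, at a further cost of at most $\ell^2$ we
obtain $w^1w^2$, with the stacks renamed. Each factor uses at most $8$
stacks.

If both factors have length at most $2\ell/3$, then
$|w^1|^2+|w^2|^2\leq\frac59\ell^2$. Otherwise $w^1$ moves a single
particle, so it is filled by at most $\ell$ triangles, while
$|w^2|^2\leq\frac49\ell^2$. It follows that
$f_T\leq\frac59f_T+8r_T+2$, and so
\begin{equation}\label{fT}
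f_T\leq18r_T+5.
\end{equation}

Apply Lemma~\ref{relocate} with $M:=3\cdot10^5$. For $M\leq q\leq T$ we
have $s\leq2q/M$ and $12s\leq q$. Hence
\[\frac{R(q)}{q^2}\leq\frac{6912f_T+32r_T}{M}+C
  \leq\frac{r_T}{2}+C+1,\]
where the second inequality uses \eqref{fT}. The values $q<M$ contribute
only a constant. So $r_T$ is bounded, and then so is $f_T$.
\end{proof}

\subsection{The general case}

\begin{lemma}\label{narrow}
Let $n\geq10^6$. For every $m$ there is a constant $C$ with the
following property. If $|Q|\leq q$, and a loop in $\Gamma(Q)$ is a
concatenation of at most $m$ narrow paths, each of length at most
$L(q)$, then its area is at most $CL(q)^2$.
\end{lemma}

\begin{proof}
Suppose that the particles of $Q$ stay on the stacks $1,\dots,k$
throughout the loop. We use induction on $k$, for all $m$ at once. For
$k\leq8$, Proposition~\ref{few} applies.

Let $k>8$. At each endpoint $x$ of one of the narrow paths, let $g_x$
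move the pile on stack $k$ to stack $1$, one particle at a time. Suppose
that the narrow path $p$ goes from $x$ to $x'$ and uses the set $S$ of
stacks. The endpoints of $\bar g_x\,p\,g_{x'}$ have nothing on stack
$k$, and they agree outside $S':=(S\setminus\{k\})\cup\{1,2,3\}$. Join
them by a path $p'$ on $S'$, as in Lemma~\ref{sort}. The loop
$\bar g_x\,p\,g_{x'}\,\bar p'$ has length at most $4L(q)$ and uses at
most $7$ stacks. By Proposition~\ref{few} its area is $O(L(q)^2)$.

The paths $p'$ form a loop on the stacks $1,\dots,k-1$. It is a
concatenation of at most $12m$ narrow paths of length at most $L(q)$, so
the inductive hypothesis applies to it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{many}]
The lower bound is part of Theorem~\ref{lower}. For the upper bound we
use the dyadic argument known as Gromov's trick; see \cite{CT}.

Let $w$ be a loop of length $\ell$. Halve it, as evenly as possible, and
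continue halving until single moves remain. To each subpath $p$ obtained
in this way assign a path $\omega(p)$ with the same endpoints. If $p=w$,
let $\omega(p)$ be constant. If $p$ is a single move, let $\omega(p)=p$.
Otherwise let $\omega(p)$ be given by Lemma~\ref{sort}, applied to the
particles that $p$ moves.

Suppose that $p$ has halves $p'$ and $p''$. The loop
$\omega(p')\,\omega(p'')\,\overline{\omega(p)}$ moves only particles
that $p$ moves. It consists of at most $6n$ narrow paths, each of length
at most $L(|p|)$. By Lemma~\ref{narrow} its area is $O(L(|p|)^2)$.

These loops together fill $w$. After $j$ halvings there are at most
$2^j$ subpaths still to be halved, each of length at most $2\ell/2^j$.
Therefore
\[\Area(w)\leq C\sum_{j\geq0}2^j\Bigl(\frac{\ell\log\ell}{2^j}\Bigr)^2
  =2C\ell^2(\log\ell)^2.\qedhere\]
\end{proof}

\section{The main theorem and some questions}\label{sec:closing}

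\begin{thm}\label{main}
For $n\geq 3$, all asymptotic cones of $H_n$ are simply connected.
Hence $\delta_{H_n}$ is bounded by a polynomial, and $H_n$ has linear
isodiametric and filling length functions.
\end{thm}

\begin{proof}
Let $C$ be the constant of Proposition~\ref{separate}. Since it does not
depend on $\varepsilon$, we may take $\varepsilon:=1/(2C)$. Let $N$ be
the corresponding bound.

Let $w$ be a loop of length $\ell$, and colour the particles that it
moves as in Lemma~\ref{balance}. By Proposition~\ref{separate}, $w$ is a
product of conjugates of $w^1$, of $w^2$, and of at most $N$ loops of
length at most $\ell/2+C$.

We have $|w^2|\leq2\ell/3$. If $|w^1|>2\ell/3$, then $Q^1$ is a single
particle, and $\Gamma(Q^1)$ is a complete graph. In that case cut $w^1$
into four nearly equal arcs, and join the cut points to the base point
by paths of length at most one. This shows that $w^1$ is
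$(4,\ell/4+3)$--divisible.

In either case $w$ is $(N+5,\,2\ell/3+C+3)$--divisible, and
Theorem~\ref{criterion} applies.
\end{proof}

The restriction to $n\geq3$ is necessary, because $H_2$ is not finitely
presented. Several questions remain:
\begin{enumerate}
\item Is $\delta_{H_3}$ quartic, and is $\delta_{H_4}$ cubic?
\item\label{q:five} Does Theorem~\ref{many} hold for all $n\geq5$? Can
the logarithms be removed?
\item\label{q:conn} Are all asymptotic cones of $H_n$
$(n-2)$--connected?
\item Does some asymptotic cone of the Cayley graph $X$ contain an
isometrically embedded circle, as happens for the groups of \cite{CHW}?
\end{enumerate}
The value $5$ in (\ref{q:five}) is suggested by
Section~\ref{sec:lower}, since $\Delta(k,n)$ is simply connected for
$k\geq3$ and $n\geq5$ \cite{BLVZ}. The connectivity in (\ref{q:conn})
would be the best possible. Indeed, a group all of whose cones are
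$(n-1)$--connected is of type $F_n$ \cite{Ril03}, and $H_n$ is not.

\end{document}
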